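\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title{Differential transcendence criteria without functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"older's theorem and its Galois-theoretic extensions deduce differential transcendence from a linear difference equation. We show that the pattern of poles produced by such an equation is already enough. If a meromorphic function takes some value on a positive proportion of such a pattern, and grows no faster than the pattern requires, then it satisfies no algebraic differential equation. This holds in the $q$-dilation, Mahler and elliptic cases, and in the shift case under one further growth condition. The reason is a rigidity theorem: almost periodic families of zeros of a differentially algebraic function come from exactly periodic functions. We give applications to series of simple fractions with arbitrary coefficients, to linear difference equations of any order involving several unrelated elliptic curves, and to elliptic hypergeometric functions.
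\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A meromorphic function is \emph{differentially algebraic} if it satisfies a nontrivial polynomial differential equation over $\C$, and \emph{differentially transcendental} otherwise. Allowing rational, elliptic or other differentially algebraic coefficients does not change these notions. Since H\"older's theorem on the Gamma function \cite{Ho}, a main source of differentially transcendental functions has been the linear difference equations
\begin{equation}\label{intro:eq}
\sigma^n(y)+a_{n-1}\sigma^{n-1}(y)+\dots+a_0y=0.
\end{equation}
Four cases have been studied most. In the first three, the coefficients are rational and $\sigma$ is a shift, a $q$-dilation or a Mahler operator. In the fourth, $\sigma$ is a translation on an elliptic curve. The Galois theory of Hardouin and Singer \cite{HS} treats them together, and Arreche, Dreyfus and Roques \cite{ADR} derived from it uniform criteria for $n=2$.

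In practice, such criteria are checked by finding a singularity of \eqref{intro:eq} that is not compensated along its orbit. This singularity creates a one-sided family of zeros or poles, like the poles of $\Gamma$ at $0,-1,-2,\dots$. It is natural to ask whether this family alone rules out a differential equation.

Our main result is that it does, for functions of the appropriate growth. Consider the following sets $\Sigma\subset\Omega$, whose integrated counting function is denoted by $N(r,\Sigma)$.
\[
\begin{array}{c|c|l|c}
 & \Omega & \Sigma & \text{order of }N(r,\Sigma)\\ \hline
\mathbf S & \C & a-\N & r\\
\mathbf Q & \C & aq^{\N} & \log^2 r\\
\mathbf M & \{|z|<1\} & \{z : z^{k^j}=a\text{ for some } j\in\N\} & \log\frac1{1-r}\\
\mathbf E & \C^* & ap^{\N}q^{\N} & \log^3 r
\end{array}
\]
Here $a\in\Omega$, with $a\ne0$ in the last three cases, and $k\geq2$ is an integer. The numbers $p,q$ have modulus greater than $1$ and satisfy $p^\Z\cap q^\Z=\{1\}$. We write $T(r,f)$ for the Nevanlinna characteristic; on $\C^*$ it measures only the growth at infinity.

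\begin{theo}\label{main}
Let $(\Omega,\Sigma)$ be one of these pairs and let $f$ be a nonconstant meromorphic function on $\Omega$. Assume the following:
\begin{enumerate}
\item $T(r,f)=O(N(r,\Sigma))$;
\item for some $c\in\C\cup\{\infty\}$,
\[
\limsup_{r}\ \frac{N(r,\Sigma\cap f^{-1}(c))}{N(r,\Sigma)}>0;
\]
\item in case $\mathbf S$ only, $f$ is holomorphic and of polynomial growth in some right half-plane.
\end{enumerate}
Then $f$ is differentially transcendental.
\end{theo}

No functional equation is assumed, and there is no condition on residues or on the arithmetic of the parameters. The following consequence illustrates this. We say that $(a_j)$, respectively $(a_{ij})$, has \emph{support of positive upper density} if the proportion of nonzero terms among those with $j\le X$, respectively $i,j\le X$, does not tend to $0$ as $X\to\infty$.

\begin{coro}\label{series}
For all bounded complex sequences $(a_j)$ and $(a_{ij})$ with support of positive upper density, the four functions
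\[
\sum_{j\geq1}a_j\Big(\frac1{z+j}-\frac1j\Big),\qquad
\sum_{j\ge0}\frac{a_j\,z}{q^j-z},\qquad
\sum_{j\ge0}\frac{a_j\,z^{k^j}}{a-z^{k^j}},\qquad
\sum_{i,j\ge0}\frac{a_{ij}\,z}{p^iq^j-z}
\]
are differentially transcendental.
\end{coro}

For constant sequences these series satisfy difference equations, and the first assertion is H\"older's theorem. For a general sequence there is no such equation to work with.

Theorem~\ref{main} is a special case of Theorem~\ref{rigid}, which concerns any set $\Sigma$ that is invariant under a group $H$ up to sets of density zero. It says that the zeros in $\Sigma$ of a differentially algebraic function $f$ of comparable growth are, apart from an arbitrarily small proportion, zeros of nonconstant functions that are \emph{exactly} invariant under a finite index subgroup of $H$. These functions are algebraic over the differential field generated by $f$. They cannot exist if $H$ is not discrete. Thus, in the elliptic case, differential transcendence comes down to Jacobi's theorem that there are no nonconstant triply periodic functions.

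We compare this with earlier work. In the shift, $q$-dilation and Mahler cases, Adamczewski, Dreyfus and Hardouin \cite{ADH} determined the differentially algebraic series solutions of \eqref{intro:eq} in every order. Their theorem has been extended to exponential coefficients \cite{Dr} and to isogenies of elliptic curves \cite{SHR}. For elliptic translations, first-order equations are treated in \cite{DHRS} and second-order equations in \cite{ADR}. All these proofs rest on the difference equation and its Galois group. Our method uses neither. When there is an equation, the method also applies regardless of its order or irreducibility, and the coefficients need not be functions on a single curve (Theorem~\ref{linear}). For the elliptic hypergeometric equation, it shows that the differential transcendence proved in \cite{ADR} holds for every function with the poles and the growth of a solution (Corollary~\ref{hyper}).

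The criteria have limits. They say nothing about solutions whose poles are too few for their growth, so they do not replace \cite{ADH}. For the same reason they do not address Bank's conjecture on functions of unrestricted growth with the divisor of $\Gamma$; see \cite{Ba,Bank2}. Nor do we allow arbitrary slowly growing coefficients in the differential equation, as is done for $\Gamma$ in \cite{BK} and for $\zeta$ in \cite{LX}.

The starting point of the proof is borrowed from the theory of entire curves in semi-abelian varieties. A Zariski dense entire curve in such a variety rarely meets a subvariety of codimension two \cite{Ya,NWY}, and this leads to the unicity theorems of Yamanoi \cite{Ya} and Corvaja and Noguchi \cite{CN}. We prove a statement of this kind for arbitrary algebraic differential equations and, crucially, \emph{uniformly over all translates} of a solution. The uniformity allows a pigeonhole argument, which produces the periodic functions.

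Section~\ref{sec:count} collects the Nevanlinna theory that we need. Section~\ref{sec:zeros} studies the common zeros of a differentially algebraic function and its translates. The criteria are proved in Section~\ref{sec:criteria}, and the applications are given in Section~\ref{sec:appl}.

\section{Counting functions}\label{sec:count}

We refer to \cite{GO,Ha} for Nevanlinna theory. We work simultaneously in three settings. Each consists of a domain $\Omega$, a derivation $\delta$, and a commutative group $G$ of automorphisms of $\Omega$ preserving $\delta$.
\begin{itemize}
\item[(A)] $\Omega=\C$, $\delta=d/dz$, and $G$ is the group of translations.
\item[(B)] $\Omega=\C^*$, $\delta=z\,d/dz$, and $G=\C^*$ acts by multiplication.
\item[(C)] $\Omega$ is the unit disc, $\delta=z\,d/dz$, and $G$ is the group of rotations.
\end{itemize}
The radius $r$ tends to $\infty$ in (A) and (B), and to $1$ in (C). We write $G$ multiplicatively. Let $\M$ be the field of meromorphic functions on $\Omega$. For $f\in\M$ and $h\in G$ we put $f^h=f\circ h$ and $\C\langle f\rangle=\C(f,\delta f,\delta^2f,\dots)$. We denote by $Z(f)$ the set of zeros of $f$, omitting the origin in (C). Thus $\delta$ does not vanish at any point of $Z(f)$.

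Let $r_0=1$ in (A) and (B), and $r_0=1/2$ in (C). For a closed discrete set $Z\subset\Omega$, put
\[
N(r,Z)=\sum_{z\in Z,\ r_0\le|z|\le r}\log\frac r{|z|}.
\]
Let $N(r,f)$ be the same sum over the poles of $f$, counted with multiplicity. Let $m(r,f)$ be the mean of $\log^+|f|$ on $|z|=r$, and let $T(r,f)=m(r,f)+N(r,f)$.

\begin{defi}
A \emph{gauge} is a positive nondecreasing function $\varphi(r)$ such that, according to the setting,
\begin{itemize}
\item[(A)] $\log r=o(\varphi(r))$ and $\varphi(r+1)\sim\varphi(r)$;
\item[(B)] $\log r=o(\varphi(r))$ and $\varphi(2r)\sim\varphi(r)$;
\item[(C)] $\log\frac1{1-r}=O(\varphi(r))$ and $\varphi(\frac{1+r}2)=O(\varphi(r))$.
\end{itemize}
The \emph{density} of $Z$ and the \emph{type} of $f$ with respect to $\varphi$ are
\[
d(Z)=\limsup_r\frac{N(r,Z)}{\varphi(r)},\qquad \tau(f)=\limsup_r\frac{T(r,f)}{\varphi(r)}.
\]
\end{defi}

Density is finitely subadditive and vanishes on finite sets. \emph{From now on a setting and a gauge are fixed.}

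\begin{lem}\label{nev}
Let $f,f_1,\dots,f_s\in\M$ and $h\in G$.
\begin{enumerate}
\item[(i)] We have $\tau(P(f_1,\dots,f_s))\le \deg P\cdot\sum_i\tau(f_i)$ for every complex polynomial $P$. If $f\neq0$, then $\tau(1/f)=\tau(f)$.
\item[(ii)] If $f\ne0$ vanishes to order at least $M$ at every point of $Z$, then $d(Z)\le\tau(f)/M$.
\item[(iii)] If $f$ has finite type, so does every element of $\C\langle f\rangle$.
\item[(iv)] We have $\tau(f^h)=\tau(f)$.
\item[(v)] If $d(Z)<\infty$, then $N(r,hZ)=N(r,Z)+o(\varphi(r))$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (i) and (ii) follow from the elementary inequalities for $T$ and from Jensen's formula, whose error term is $O(\log r)$ in (A) and (B) and $O(1)$ in (C). For (iii), use the lemma on the logarithmic derivative,
\[
m(r,f'/f)=O\Big(1+\log^+T(\rho,f)+\log^+\rho+\log^+\frac1{\rho-r}\Big),
\]
with $\rho=r+1$, $2r$ or $(1+r)/2$. In (B) one first writes $f$ near infinity as the product of a meromorphic function on $\C$ and a function holomorphic and nonzero at $\infty$.

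Assertion (iv) is immediate in (B) and (C), and (v) is immediate in (C). In (A), let $h$ be the translation by a number of modulus $c$. Comparing discs of radii $t$ and $t+c$ and integrating against $dt/t$ gives
\[
N(r,hZ)\le(1+o(1))N(r+c,Z)+O(\log r).
\]
The same comparison for the Ahlfors--Shimizu characteristic, applied to $h$ and $h^{-1}$, gives (iv). Since $N(r,Z)$ is convex in $\log r$, for every fixed $L>c$ we have
\[
N(r+c,Z)-N(r,Z)\le (c/L+o(1))\,N(r+L,Z).
\]
As $L$ is arbitrary, the left side is $o(\varphi(r))$. This gives one inequality in (v), and the other follows by symmetry. In (B) we have $N(r,hZ)=N(r/|h|,Z)+O(\log r)$, and the same convexity argument applies.
\end{proof}

\section{Zeros of differentially algebraic functions}\label{sec:zeros}

\subsection{Two algebraic lemmas}

The first lemma is a form of a well-known construction by chains of subvarieties, going back to Campana \cite{Ca}. We include a proof.

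\begin{lem}\label{chain}
Let $L$ be a finitely generated extension of $\C$, and let $K_1,K_2\supset\C$ be subfields that are algebraically closed in $L$. Let $\cF\subset\Der(L/\C)$ be an $L$-subspace closed under Lie brackets. If $\cF$ contains $\Der(L/K_1)$ and $\Der(L/K_2)$, then it contains $\Der(L/K_1\cap K_2)$.
\end{lem}

\begin{proof}
Choose a smooth irreducible variety $Y$ with function field $L$. After shrinking it, $\cF$ defines a regular foliation on $Y$, and the inclusions $K_i\subset L$ come from smooth surjective morphisms $\pi_i:Y\to X_i$ with irreducible fibres. Each fibre of $\pi_i$ lies in a leaf.

Let $Y_s$ be the variety of chains $(y_0,\dots,y_s)$ in which $y_{j-1}$ and $y_j$ have the same image under $\pi_1$ for $j$ odd, and under $\pi_2$ for $j$ even. The projection $Y_s\to Y_{s-1}$ is a base change of $\pi_1$ or $\pi_2$. Hence $Y_s$ is smooth and irreducible, and so are its fibres over $y_0$. The closures of the images of the maps $(y_0,y_s):Y_s\to Y\times Y$ form an increasing sequence of irreducible varieties. They are therefore equal to a fixed variety $R$ for large $s$.

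Fix such an $s$. For general $y$, the fibre $R(y)$ is the closure of the set of endpoints of the chains starting at $y$. It contains $y$. These endpoints lie in one leaf, so a local first integral of $\cF$ is constant on each local branch of $R(y)$. Thus every subvariety of $R(y)$ is tangent to $\cF$.

By construction, $R(y)$ depends only on $\pi_1(y)$. Chains that begin with $\pi_2$ define the same variety $R$, because a step may be trivial. Hence $R(y)$ also depends only on $\pi_2(y)$. Consider the rational map $\rho:y\mapsto\overline{R(y)}$ to the Chow variety of a projective closure of $Y$. Its coordinates belong to $K_1\cap K_2$. Its general fibre through $y$ is contained in $R(y)$, since $y'\in R(y')$, and is therefore tangent to $\cF$. A derivation that kills $K_1\cap K_2$ is tangent to the fibres of $\rho$, so it belongs to $\cF$.
\end{proof}

\begin{lem}\label{common}
Let $L$ be the function field of a complex variety and let $\delta\in\Der(L/\C)$. Let $\cO\subset L$ be the local ring of a prime divisor not contained in the singular locus, with valuation $\nu$ and uniformizer $\pi$. Assume that $\delta\cO\subset\cO$ and that $\delta\pi$ is a unit. Let $K_1,K_2\supset\C$ be $\delta$-stable subfields of $L$ on which $\nu$ is nontrivial. Then some nonzero $g\in\pi\cO$ is algebraic over both $K_1$ and $K_2$.
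\end{lem}

\begin{proof}
Replace $K_i$ by its algebraic closure in $L$, which is again $\delta$-stable. We must show that $\nu$ is nontrivial on $K_1\cap K_2$.

For $j\ge1$, the derivation induces a bijection $\pi^j\cO/\pi^{j+1}\cO\to\pi^{j-1}\cO/\pi^j\cO$. Hence $\delta:\pi\widehat\cO\to\widehat\cO$ is bijective, and there is a unique $t\in\pi\widehat\cO$ with $\delta t=1$. It is a uniformizer. Differentiating an element of $K_i$ of positive valuation shows that $K_i$ contains a uniformizer. The same construction thus applies to $K_i$, and by uniqueness $t$ lies in the closure of $K_i$ in $\widehat L$, for $i=1,2$.

Since $\cO$ is a localization of a finitely generated algebra, every $\partial\in\Der(L/\C)$ maps $\cO$ into $\pi^{-c}\cO$ for some $c$. So $\partial$ is continuous and extends to $\widehat L$. The space $\cF=\{\partial:\partial t=0\}$ satisfies the hypotheses of Lemma~\ref{chain}. Consequently every derivation of $L$ over $K_1\cap K_2$ kills $t$.

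Suppose that $\nu$ is trivial on $K_1\cap K_2$. Extend a transcendence basis of this field to elements $x_1,\dots,x_{n-1}\in\cO$ whose residues form a transcendence basis of $\cO/\pi\cO$. Then $dx_1,\dots,dx_{n-1},d\pi$ is a basis of the module of differentials of $\cO$. The corresponding derivation $\partial=\partial/\partial\pi$ preserves $\cO$ and kills $K_1\cap K_2$. Writing $t=u\pi$ with $u$ a unit, we get $\partial t=u+\pi\,\partial u\neq0$, a contradiction.
\end{proof}

\subsection{Regular zeros}

\emph{In the rest of this section, $f\in\M$ is nonconstant, differentially algebraic and of finite type.}

The zeros of $f$ may be singular points of its differential equation. We show that most of them become regular after a change of unknowns.

\begin{defi}
A subset $Z\subset Z(f)$ is \emph{regular} if $f$ belongs to a $\delta$-stable subalgebra $B\subset\C\langle f\rangle$ that is finitely generated as a $\C$-algebra and whose elements are holomorphic at every point of $Z$.
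\end{defi}

\begin{prop}\label{regular}
For every $\eps>0$, the set $Z(f)$ is the union of finitely many regular sets and of a set of density at most $\eps$.
\end{prop}

\begin{proof}
Let $n\ge1$ be the transcendence degree of $\C\langle f\rangle$. Then $f,\dots,\delta^{n-1}f$ are algebraically independent, and $F(f,\dots,\delta^nf)=0$ for an irreducible $F\in\C[Y_0,\dots,Y_n]$, of degree $D$ say. We abbreviate $F(y,\dots,\delta^ny)$ to $F(y)$, and put $F_i=\partial F/\partial Y_i$. Note that $F_n(f)\ne0$. Let $\Bbbk\subset\C$ be a countable algebraically closed field containing the coefficients of $F$. The ring $R=\Bbbk[f,\delta f,\dots]$ is countable. Its fraction field $K_0=\Bbbk(f,\dots,\delta^nf)$ has transcendence degree $n$ over $\Bbbk$.

For $z\in Z(f)$ put $c_j(z)=\delta^jf(z)/j!$. Then $y=\sum_j c_j(z)t^j$ is the expansion of $f$ at $z$ in a coordinate $t$ with $\delta=d/dt$.

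We divide the ultrafilters $\cU$ on $Z(f)$ into those containing a regular set and countably many other classes. For each of these classes we find sets of arbitrarily small density that belong to every ultrafilter of the class. This will prove the proposition. Indeed, choose one such set for each class, with densities adding up to at most $\eps$. Every ultrafilter contains one of the chosen sets or a regular set. Finitely many of these sets then cover $Z(f)$, since otherwise their complements would lie in a common ultrafilter.

\medskip\noindent\emph{Step 1: unbounded orders.}
Fix a nonzero $g\in R$. The ultrafilters along which $\ord_zg$ tends to infinity form one class. They contain all the sets $\{z:\ord_zg\ge M\}$, whose densities tend to $0$ by Lemma~\ref{nev}(ii).

For any other $\cU$, the formula $\nu(g)=\lim_\cU\ord_zg$ defines a discrete valuation on $K_0$, with $\nu(f)>0$. Its ring $\cO$ contains $R$ and is $\delta$-stable. Its residue field $\kappa$ has transcendence degree at most $n-1$ over $\Bbbk$. Write $\bar c_j\in\kappa$ for the residue of $\delta^jf/j!$. A polynomial over $\Bbbk$ vanishes at $(\bar c_j)_j$ if and only if it vanishes at $(c_j(z))_j$ for all $z$ in some member of $\cU$.

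\medskip\noindent\emph{Step 2: transcendence degree $n-1$.}
In this case $\nu$ is a prime divisor of $K_0/\Bbbk$, so $\cO$ is a localization of a finitely generated $\Bbbk$-algebra $A$ \cite[Ch.~VI, \S14]{ZS}. We may assume $f\in A$. The derivatives of the generators of $A$ have a common denominator $u\in A$ with $\nu(u)=0$. Then $A[1/u]\subset\cO$ is finitely generated and $\delta$-stable. Its generators are all holomorphic on some member of $\cU$, which is therefore a regular set.

\medskip\noindent\emph{Step 3: a recursion.}
Assume from now on that $\kappa$ has transcendence degree at most $n-2$. We use the classical recursion of Hurwitz for power series solutions; see \cite{DL}. Let $\mu=\min_i(\nu(F_i(f))-i)\ge-n$, and put
\[
p_j=\sum_{i=0}^n j(j-1)\cdots(j-i+1)\,[t^{\mu+i}]F_i(y),
\]
where $[t^s]$ denotes the coefficient of $t^s$. This is a polynomial over $\Bbbk$ of degree at most $D$ in $c_0,\dots,c_{\mu+2n}$. Its value at the $\bar c_i$ is a nonzero polynomial in $j$. Choose an integer $b$ larger than $\mu+2n$, than $\mu+nD$, and than all integer roots of this polynomial. Let $W\subset\C^{b+1}$ be the variety defined by all relations over $\Bbbk$ among $\bar c_0,\dots,\bar c_b$. Then $\dim W\le n-2$. We classify $\cU$ by the triple $(\mu,b,W)$; there are countably many such triples.

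Consider any $z\in Z(f)$ with $(c_0(z),\dots,c_b(z))\in W$. Its expansion $y$ satisfies $F_i(y)=O(t^{\mu+i})$ for all $i$, since these conditions are among the equations of $W$. For $j>b$, write $y=u+\eta$ with $u=\sum_{i<j}c_it^i$. As $F(y)=0$,
\[
F(u)=-\sum_iF_i(y)\,\delta^i\eta+O(t^{2j-2n}).
\]
Since $2j-2n>j+\mu$, we obtain
\begin{equation}\label{rec}
p_jc_j=-[t^{j+\mu}]F(u).
\end{equation}
The right side is a fixed linear combination of monomials $c_{i_1}\cdots c_{i_e}$ with $e\le D$, all indices less than $j$, and $i_1+\dots+i_e\le j+\mu+nD$.

Give $c_i$ the weight $\max(i-b,0)$. Each of these monomials has weight at most $j-b-1$. This is clear if at most one index exceeds $b$; otherwise the weight is at most $j+\mu+nD-2b$. For $w\ge0$ put
\[
\Delta_w=\prod_{i=1}^wp_{b+i}^{\lfloor w/i\rfloor},\qquad \lambda_w=\sum_{i=1}^w\lfloor w/i\rfloor .
\]
As formal products, $\Delta_v\Delta_w$ divides $\Delta_{v+w}$, and $p_{b+w}\Delta_{w-1}$ divides $\Delta_w$. We claim that the following quantities are given by polynomials in $c_0,\dots,c_b$ that do not depend on $z$:
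\begin{itemize}
\item[(a)] $\Delta_wc_{b+w}$ for $w\ge1$, with degree at most $D(w+\lambda_w)$;
\item[(b)] $\Delta_w$ times a monomial with $e$ factors and weight at most $w$, with degree at most $e+D(w+\lambda_w)$.
\end{itemize}
Assertion (a) for weights up to $w$ implies (b) for $w$, by the first divisibility. Assertion (b) for $w-1$ implies (a) for $w$, by \eqref{rec} and the second divisibility. Since (b) is trivial for $w=0$, the claim follows.

\medskip\noindent\emph{Step 4: an auxiliary function.}
Let $0<\theta<1$, let $M$ be a large integer, and let $P\in\C[Y_0,\dots,Y_{n-1}]$ have degree at most $\theta M$. For $s<M$, the coefficient $[t^s]P(y)$ involves only monomials with at most $M$ factors and weight at most $nM$. By (b), $\Delta_{nM}\,[t^s]P(y)$ is given by a polynomial of degree $O(M\log M)$ in $c_0,\dots,c_b$, which can be chosen to depend linearly on $P$. Requiring these $M$ polynomials to vanish on $W$ imposes
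\[
O\big(M\,(M\log M)^{n-2}\big)=o(M^n)
\]
linear conditions on at least $(\theta M)^n/n!$ unknowns. For large $M$ there is a solution $P\neq0$. The function $P(f)$ is nonzero, and it vanishes to order at least $M$ on
\[
E=\{z\in Z(f):(c_0(z),\dots,c_b(z))\in W,\ \Delta_{nM}\ne0\text{ at }z\}.
\]
By Lemma~\ref{nev}, $d(E)\le\theta\sum_{i<n}\tau(\delta^if)$. By the choice of $b$, the set $E$ belongs to every ultrafilter of the class $(\mu,b,W)$. As $\theta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Common zeros of translates}

For $\cG\subset\M$ and $h\in G$, put $\cG^h=\{g^h:g\in\cG\}$. The essential point of the next result is that $\cG$ does not depend on $h$.

\begin{theo}\label{uniform}
For every $\eps>0$ there is a finite set $\cG\subset\M$ of nonconstant functions, algebraic over $\C\langle f\rangle$, such that for every $h\in G$
\[
d\Big(\big(Z(f)\cap Z(f^h)\big)\setminus\bigcup_{g\in\cG\cap\cG^h}Z(g)\Big)\le\eps .
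\]
\end{theo}

\begin{proof}
By Proposition~\ref{regular} and Lemma~\ref{nev}(v), it suffices to prove this with $Z(f)\cap Z(f^h)$ replaced by $Z_h=Z_1\cap h^{-1}Z_2$, where $Z_1$ and $Z_2$ are fixed regular sets. Let $B_1,B_2$ be the corresponding algebras. The tensor product $B=B_1\otimes_\C B_2$ is a finitely generated domain with a derivation $\delta$. For $h\in G$, the map
\[
e_h:B\to\M,\qquad b_1\otimes b_2\mapsto b_1b_2^h,
\]
is a homomorphism that commutes with $\delta$ and is injective on each factor. By Lemma~\ref{nev}, the type $\tau(e_h(b))$ is bounded independently of $h$ for each $b\in B$. Every $z\in Z_h$ defines a point $x_h(z)$ of $\operatorname{Spec}B$, namely $b\mapsto e_h(b)(z)$. Both $f_1=f\otimes1$ and $f_2=1\otimes f$ vanish at this point.

We show that, for every $\delta$-stable prime ideal $\mathfrak q\subset B$, there is a finite set $\cG$ that works for all $h$ with $\mathfrak q\subset\ker e_h$. The case $\mathfrak q=0$ is the theorem. We argue by induction on the dimension $n$ of $V=\operatorname{Spec}(B/\mathfrak q)$, and consider only those $h$ with $\mathfrak q\subset\ker e_h$. We may assume that there is at least one. Then $K_i=\operatorname{Frac}B_i$ embeds in $L=\C(V)$, so $n\geq 1$ and $\{f_1=f_2=0\}$ is a proper closed subset of $V$.

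\medskip\noindent\emph{Components of codimension one.}
Let $\mathcal D$ be a component of $\{f_1=f_2=0\}$ of codimension one in $V$, with prime ideal $\mathfrak p$. If $\mathfrak p$ is $\delta$-stable, no point $x_h(z)$ lies on $\mathcal D$, because all derivatives of $f$ would vanish at $z$. We discard such components.

Suppose that $\mathfrak p$ is not $\delta$-stable. By a theorem of Seidenberg \cite{Se}, every component of the singular locus of $V$ has a $\delta$-stable ideal. So $\mathcal D$ is not contained in that locus, and Lemma~\ref{common} applies to its local ring. We obtain a nonzero $g=v/u\in L$, with $v\in\mathfrak p$ and $u\in B\setminus\mathfrak p$, that is algebraic over $K_1$ and over $K_2$.

Let $A_i\in B_i[X]$ be the minimal polynomial of $g$ over $K_i$, with denominators cleared. View $A_1$ and $A_2$ as polynomials over $\C\langle f\rangle$, and let $\cG_{\mathcal D}$ be the finite set of roots of $A_1A_2$ in $\M$. No root is constant, since $A_i$ is irreducible over $K_i$ and $g\notin\C$.

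Suppose that $x_h(z)\in\mathcal D\setminus\{u=0\}$. Then $g_h=e_h(v)/e_h(u)$ is a meromorphic function vanishing at $z$. Clearing the powers of $u$ in $A_i(v/u)=0$ and applying $e_h$, we see that $g_h$ is a root of $A_1$ and of $A_2^h$. Hence
\[
g_h\in\cG_{\mathcal D}\cap\cG_{\mathcal D}^h\qquad\text{and}\qquad z\in Z(g_h).
\]

\medskip\noindent\emph{The remaining points.}
For every $z\in Z_h$ not yet accounted for, $x_h(z)$ lies in a closed set $W\subset V$ that is independent of $h$ and has codimension at least two. It is the union of the sets $\mathcal D\cap\{u=0\}$ and of the components of $\{f_1=f_2=0\}$ of codimension at least two. If $W$ is empty we are done.

Otherwise choose $\xi_1,\dots,\xi_n\in B$ algebraically independent modulo $\mathfrak q$, and $0<\theta<1$ such that $\theta\sum_i\tau(e_h(\xi_i))\le\eps$ for all $h$. If $\deg P\le\theta M$ and $j<M$, then $\delta^j(P(\xi))$ has degree $O(M)$ in a fixed set of generators of $B$. The vanishing on $W$ of these $M$ derivatives therefore imposes $O(M^{n-1})$ linear conditions on $P$. For large $M$ there is a nonzero solution. The element $c=P(\xi)\in B\setminus\mathfrak q$ does not depend on $h$, and $e_h(c)$ vanishes to order at least $M$ on
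\[
E_h=\{z\in Z_h:x_h(z)\in W\}.
\]

If $e_h(c)\ne0$, Lemma~\ref{nev} gives $d(E_h)\le\eps$, so the union of the sets $\cG_{\mathcal D}$ works for $h$. If $e_h(c)=0$, the prime ideal $\ker e_h$ contains the $\delta$-stable ideal generated by $\mathfrak q,c,\delta c,\dots$. It therefore contains one of the finitely many minimal primes of that ideal. In characteristic zero these primes are $\delta$-stable, and they strictly contain $\mathfrak q$. The induction hypothesis provides a finite set for each of them. We take for $\cG$ the union of these sets and of the sets $\cG_{\mathcal D}$.
\end{proof}

\section{Differential transcendence criteria}\label{sec:criteria}

\subsection{Almost invariant sets}

\begin{defi}
Let $H$ be a subgroup of $G$. A closed discrete set $\Sigma\subset\Omega$ is \emph{almost $H$-invariant} if $d(\Sigma)<\infty$ and $d(h\Sigma\setminus\Sigma)=0$ for every $h\in H$.
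\end{defi}

\begin{theo}\label{rigid}
Let $\Sigma$ be almost $H$-invariant, and let $f\in\M$ be nonconstant, differentially algebraic and of finite type. For every $\eps>0$ there are finitely many nonconstant functions $g_1,\dots,g_s\in\M$, algebraic over $\C\langle f\rangle$ and invariant under a finite index subgroup of $H$, such that
\[
d\Big(\big(Z(f)\cap\Sigma\big)\setminus\bigcup_{i=1}^sZ(g_i)\Big)\le\eps .
\]
In particular, if $H$ is not discrete, then $d(Z(f)\cap\Sigma)=0$.
\end{theo}

\begin{proof}
Choose $\eta>0$ with $\eta\,d(\Sigma)\le\eps^2$, and let $\cG$ be given by Theorem~\ref{uniform} for $\eta$. Let $g_1,\dots,g_s$ be the elements of $\cG$ whose stabilizer in $H$ has finite index, and put
\[
Z=(Z(f)\cap\Sigma)\setminus\bigcup_iZ(g_i).
\]
Call $h\in H$ \emph{bad} if $\cG\cap\cG^h$ contains a function other than $g_1,\dots,g_s$. If $h$ is not bad, then $d(Z\cap h^{-1}Z)\le\eta$.

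For given $g,\tilde g\in\cG$, the set of $h\in H$ with $g=\tilde g^h$ is empty or a coset of the stabilizer of $g$. So the bad elements form a finite union of cosets of subgroups of infinite index. By B.~H.~Neumann's lemma \cite{Ne}, no group is a finite union of such cosets. For any $J$ we can therefore choose $h_1,\dots,h_J\in H$ successively so that $h_jh_i^{-1}$ is not bad for $i<j$.

Put $Z_i=h_i^{-1}Z$. By Lemma~\ref{nev}(v) and the almost invariance of $\Sigma$,
\[
N(r,Z_i)=N(r,Z)+o(\varphi(r)),\qquad d(Z_i\cap Z_j)\le\eta\ \ (i\ne j),\qquad d\Big(\bigcup_iZ_i\Big)\le d(\Sigma).
\]
We now argue as in Khintchine's recurrence theorem. The Cauchy--Schwarz inequality for the measure $N(r,\cdot)$ gives
\[
\Big(\sum_iN(r,Z_i)\Big)^2\le N\Big(r,\bigcup_iZ_i\Big)\sum_{i,j}N(r,Z_i\cap Z_j).
\]
Hence $J^2d(Z)^2\le d(\Sigma)\,(J\,d(Z)+J^2\eta)$. Letting $J\to\infty$ yields $d(Z)\le\eps$.

If $H$ is not discrete, neither is any of its finite index subgroups. A meromorphic function invariant under such a subgroup is constant, so $s=0$ for every $\eps$.
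\end{proof}

\subsection{The four cases}

\begin{proof}[Proof of Theorem~\ref{main}]
We use setting (A) in case $\mathbf S$, setting (B) in cases $\mathbf Q$ and $\mathbf E$, and setting (C) in case $\mathbf M$. The gauge is the function in the last column of the table. In case $\mathbf M$, the stated order of $N(r,\Sigma)$ holds because, for large $j$, the roots of $z^{k^j}=a$ contribute $(\log\frac1{|a|}-k^j\log\frac1r)^+$.

Let $H$ be $\Z$ in case $\mathbf S$, $q^\Z$ in case $\mathbf Q$, the group of all $k^j$-th roots of unity ($j\in\N$) in case $\mathbf M$, and $p^\Z q^\Z$ in case $\mathbf E$. For $h\in H$, the set $h\Sigma\setminus\Sigma$ is finite in the first three cases. In the last it lies in finitely many geometric progressions. So $\Sigma$ is almost $H$-invariant.

Suppose that $f$ is differentially algebraic. Apply Theorem~\ref{rigid} to $f-c$, or to $1/f$ if $c=\infty$, with $\eps<d(\Sigma\cap f^{-1}(c))$. We obtain a nonconstant $g\in\M$ that is algebraic over $\C\langle f\rangle$ and invariant under a finite index subgroup of $H$. In cases $\mathbf M$ and $\mathbf E$ this is impossible, since $H$ is not discrete.

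In case $\mathbf Q$, the function $g$ satisfies a polynomial equation whose coefficients are meromorphic at $0$. So $g$ is meromorphic at $0$. The identity $g(q^mz)=g(z)$, valid for some $m\geq1$, then forces $g$ to be constant.

In case $\mathbf S$, the function $g$ has an integer period $m\ge1$. It satisfies $\sum_jP_jg^j=0$, where the $P_j\in\C[f,f',\dots]$ are not all zero. By hypothesis (3) and Cauchy's estimates, the $P_j$ are holomorphic and of polynomial growth in a right half-plane. The function $\sum_jP_jw^j$ is identically zero for only finitely many $w\in\C$. Choose $z_0$ in the half-plane such that $w=g(z_0)$ is finite and is not one of these values. Then $\sum_jP_jw^j$ vanishes on $z_0+m\N$. Dividing it by a power of a linear function gives a nonzero bounded holomorphic function in a half-plane whose zeros violate the Blaschke condition. This contradiction completes the proof.
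\end{proof}

\begin{remark}
None of the three hypotheses can be omitted. The function $\sin\pi z$ vanishes on $2^\N3^\N$ and on $-\N$, which shows the need for (1) and (3). The differentially algebraic function $\coth(\pi\sqrt z)/\sqrt z$ satisfies (1) and (3) and has infinitely many poles in $-\N$, so (2) cannot be weakened to an infinite intersection. The points must also lie exactly on $\Sigma$. Indeed, Valiron's function
\[
\prod_{j\ge1,\ j\text{ odd}}\Big(1-\frac z{q^j+q^{-j}}\Big)
\]
becomes a theta function of $u$ when $z=u+u^{-1}$. It is thus differentially algebraic, and its characteristic is $O(\log^2r)$.
\end{remark}

\begin{remark}
The last assertion of Theorem~\ref{rigid} gives the same criterion, with hypotheses (1) and (2) only, for other sets. One example is $a+\N\omega_1+\N\omega_2\subset\C$ with $\omega_1/\omega_2$ positive and irrational, which occurs for the double sine function. Another is $aq_1^\N\cdots q_s^\N\subset\C^*$ with $s\ge2$ and multiplicatively independent $q_i$ of modulus greater than $1$, which occurs for the multiple elliptic gamma functions.
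\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Series of simple fractions}

\begin{proof}[Proof of Corollary~\ref{series}]
Let $f$ be one of the four series, and let $\Sigma$ be $-\N$, $q^\N$, the set of case $\mathbf M$, or $p^\N q^\N$, respectively. The poles of $f$ are simple, and they are the points of $\Sigma$ that carry a nonzero coefficient.

We check hypothesis (2) with $c=\infty$. In case $\mathbf S$, each pole of modulus at most $r$ contributes at least $\log2$ to $N(2r,f)$. In cases $\mathbf Q$ and $\mathbf E$, it contributes at least $\log r$ to $N(r^2,f)$. In case $\mathbf M$, define $r$ by $r^{k^X}=|a|^{1/2}$. Every sufficiently large $j\le X$ with $a_j\neq0$ then contributes at least $\frac12\log\frac1{|a|}$ to $N(r,f)$. In each case, (2) follows from the assumption on the support.

For (1), note that the mean of $|w/(\lambda-w)|^{2/3}$ on $|w|=\rho$ is at most $C(\rho/|\lambda|)^{2/3}$, with an absolute constant $C$. We apply this to each term and use the subadditivity of $x\mapsto x^{2/3}$. In case $\mathbf S$ the $j$-th term has an extra factor $1/j$, which leads to the convergent sum $\sum j^{-4/3}$. We find that the mean of $|f|^{2/3}$ on $|z|=r$ is $O(r^{2/3})$ in cases $\mathbf S$, $\mathbf Q$ and $\mathbf E$, and $O(\log\frac1{1-r})$ in case $\mathbf M$. By concavity of the logarithm, $m(r,f)=o(N(r,\Sigma))$, which gives (1).

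Finally, the first series is $O(|z|)$ for $\operatorname{Re}z>0$. So Theorem~\ref{main} applies.
\end{proof}

\subsection{Linear difference equations}

We work in setting (B) and fix $q$ with $|q|>1$. For $p\in\C^*$ with $|p|\neq1$, a function is \emph{$p$-elliptic} if it is meromorphic on $\C^*$ and invariant under $z\mapsto pz$. Let $\mathcal R$ be the algebra generated by $\C(z)$ and by the $p$-elliptic functions, for all such $p$ with $p^\Z\cap q^\Z=\{1\}$. Every $a\in\mathcal R$ satisfies $m(r,a)=O(\log r)$ and $T(r,a)=O(\log^2r)$.

\begin{theo}\label{linear}
Let $y\in\M$ satisfy
\begin{equation}\label{lin}
y(q^nz)=a_{n-1}(z)\,y(q^{n-1}z)+\dots+a_0(z)\,y(z),\qquad a_i\in\mathcal R,\quad a_0\ne0 .
\end{equation}
Assume that $T(r,y)$ is not $O(\log^2r)$. Then $y$ is differentially transcendental. The same holds for every $f\in\M$ that has a pole at each pole of $y$ and satisfies $T(r,f)=O(T(r,y))$.
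\end{theo}

\begin{proof}
Write \eqref{lin} as a system $Y(qz)=A(z)Y(z)$ for $Y=(y(q^iz))_{0\le i<n}$. Let $\Pi$ be the set of poles of $y$. The set of poles of $Y$ is $\Sigma=\bigcup_{i<n}q^{-i}\Pi$. Let $\Theta$ be the set of poles of $A$ and $A^{-1}$. It has $O(\log r)$ points in $1\le|z|\le r$. For $z\notin\Theta$, we have $z\in\Sigma$ if and only if $qz\in\Sigma$. It follows that
\begin{equation}\label{poles}
N(r,q^{\pm1}\Sigma\setminus\Sigma)=O(\log^2r),\qquad N(r,\Sigma)=O(\log^3r).
\end{equation}

An orbit of $q^\Z$ meets each class modulo $p^\Z$ at most once. So the sum of the orders of the poles of $A$ along an orbit is bounded independently of the orbit. Iterating the system outward from $1\le|z|\le|q|$ shows that the poles of $Y$ in $|z|\ge1$ have bounded order. It also gives $m(r,y)=O(\log^2r)$. Therefore
\[
T(r,y)=O\big(N(r,\Pi)+\log^2r\big),
\]
and $\Lambda(s)=N(e^s,\Pi)$ is $O(s^3)$ but not $O(s^2)$.

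We construct a gauge adapted to $\Pi$. Let $\chi(x)=\min(x^2,x^4)$ and
\[
\varphi(e^\rho)=\max_{s\ge1}\Lambda(s)\,\chi(\rho/s)\qquad(\rho\ge1).
\]
Then $\varphi(e^\rho)\ge\Lambda(\rho)$. The quotient $\varphi(e^\rho)/\rho^2$ is nondecreasing and unbounded, and $\varphi(e^\rho)/\rho^4$ is nonincreasing. Hence $\varphi$ is a gauge, $\log^2r=o(\varphi(r))$, and a point $s=s(\rho)$ where the maximum is attained tends to infinity with $\rho$. Since $\chi(xx')\ge\chi(x)\chi(x')$, for every $s'\geq 1$ we have
\[
\Lambda(s')\chi(s/s')\chi(\rho/s)\le\Lambda(s')\chi(\rho/s')\le\Lambda(s)\chi(\rho/s).
\]
Thus $\varphi(e^s)=\Lambda(s)$, and $d(\Pi)=1$.

For this gauge $f$ has finite type. By Lemma~\ref{nev}(v) and \eqref{poles}, the set $\Sigma$ is almost $q^\Z$-invariant. Suppose that $f$ is differentially algebraic. By Theorem~\ref{rigid} applied to $1/f$, the set $\Pi$ is covered, up to density $1/2$, by the zeros of finitely many nonconstant $q^m$-elliptic functions, for some $m\ge1$. These zeros have counting function $O(\log^2r)$, hence density $0$. This contradicts $d(\Pi)=1$.
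\end{proof}

The threshold $\log^2r$ cannot be lowered: nonconstant $p$-elliptic functions attain it, satisfy equations of the form \eqref{lin}, and are differentially algebraic.

\subsection{The elliptic hypergeometric functions}

We now follow the conventions of \cite[Section~5]{ADR}, where $|p|,|q|<1$ and $p^\Z\cap q^\Z=\{1\}$. The elliptic hypergeometric equation has the form
\begin{equation}\label{ehe}
y(q^2z)+a(z)\,y(qz)+b(z)\,y(z)=0,
\end{equation}
where $a$ and $b$ are $p$-elliptic and depend on parameters $\eps_1,\dots,\eps_8$. Assume that these parameters satisfy either of the two genericity hypotheses of \cite[Theorem~5.7]{ADR}. We use two facts established in \cite[Theorem~5.6 and the proof of Theorem~5.7]{ADR}:
\begin{itemize}
\item the equation $u(z)u(qz)+a(z)u(z)+b(z)=0$ has no $p$-elliptic solution;
\item $b$ vanishes at $\omega=\eps_1/q$, and has no zero or pole in $\omega p^\Z q^\ell$ for $\ell\ne0$.
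\end{itemize}

\begin{coro}\label{hyper}
Let $y$ be a nonzero solution of \eqref{ehe}, meromorphic on $\C^*$. Every $f\in\M$ that has a pole at each pole of $y$ and satisfies $T(r,f)=O(T(r,y))$ is differentially transcendental.
\end{coro}

\begin{proof}
With $1/q$ as the step, \eqref{ehe} takes the form \eqref{lin}. By Theorem~\ref{linear}, it suffices to exclude $T(r,y)=O(\log^2r)$. Suppose that this bound holds. The function $y(pz)$ is also a solution of \eqref{ehe}, so
\[
C(z)=y(z)\,y(pqz)-y(pz)\,y(qz)
\]
satisfies $C(qz)=b(z)C(z)$ and $T(r,C)=O(\log^2r)$. Moreover $C\ne0$, since otherwise $u(z)=y(qz)/y(z)$ would contradict the first fact.

The point $\omega p^i$ divides the orbit $\omega p^iq^\Z$ into two halves. By the second fact, the order of $C$ is constant on each half, and the two values differ. So one half consists entirely of zeros or of poles of $C$. The number of $i$ with $r^{1/3}\le|\omega p^i|\le r^{2/3}$ is of order $\log r$. The corresponding orbits are disjoint, and each supplies at least a constant times $\log r$ zeros or poles in $1\le|z|\le r$. Hence $T(r^2,C)$ is at least a positive constant times $\log^3r$, a contradiction.
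\end{proof}

\end{document}
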